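\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand*{\eqdef}{\stackrel{\mbox{\normalfont\tiny def}}{=}}
\newcommand*{\E}{\mathbb{E}}

\makeatletter
\def\paragraph{\vskip0.5ex\@startsection{paragraph}{4}%
  \z@\z@{-\fontdimen2\font}{\normalfont\bfseries}}
\makeatother

\title{Matrices of small VC dimension and large sign rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large can the sign rank of an $N\times N$ matrix of VC dimension $d$ be?
Alon, Moran and Yehudayoff showed that it is $O(N^{1-1/d})$, and gave examples in which the
denominator of the exponent is $d-3+o(1)$ in place of~$d$. We raise this denominator to $d-2-o(1)$,
which improves the lower bound by a power of $N$ for every $d\geq 12$.
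The correct exponent remains unknown.
\end{abstract}

\section{Introduction}
\paragraph{The sign rank problem.}
Let $M$ be a matrix with entries $\pm1$. Its \emph{sign rank} is the least rank of a real matrix $R$
with $M_{ij}R_{ij}>0$ for all $i,j$. A set of $k$ columns is \emph{shattered} if the rows of $M$ display all
$2^k$ sign patterns on it, and the \emph{VC dimension} of $M$ is the largest size of a shattered set.
Write $f(N,d)$ for the largest sign rank of an $N\times N$ matrix of VC dimension at most~$d$.

Ben-David, Eiron and Simon \cite{bes} discovered that $f(N,d)$ can grow polynomially in $N$ while $d$ stays fixed.
Alon, Moran and Yehudayoff \cite{amy} proved that $f(N,d)=O_d(N^{1-1/d})$ for $d\geq2$, and that for $d=2$ this is sharp up to
a logarithmic factor. For $d\geq 5$ they obtained
\begin{equation}\label{eq:amy}
  f(N,d)=\Omega_d\Bigl(\frac{N^{1-1/A_d}}{\log N}\Bigr),\qquad\text{where }A_d\eqdef\frac{d^3+2d^2+3d}{d^2+5d+2}.
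\end{equation}
To our knowledge this is the best previous bound in that range. Note that $A_d=d-3+O(1/d)$. Put
\[
  B_d\eqdef\frac{d^4+d^3+5d^2+11d}{d^3+3d^2+14d+6}=d-2-\frac{3d^2-33d-12}{d^3+3d^2+14d+6},
\]
and $\alpha_d\eqdef\max(A_d,B_d)$. Thus $\alpha_d>d-2-3/d$.

\begin{theorem}\label{thm:rank}
Let $d\geq5$. Then
\[
  f(N,d)=\Omega_d(N^{1-1/\alpha_d}).
\]
\end{theorem}

As we check in Lemma~\ref{lem:ratio}, $B_d>A_d$ precisely when $d\geq 12$. For these $d$, Theorem~\ref{thm:rank} improves
\eqref{eq:amy} by a power of $N$, and the gap between the lower and the upper exponents shrinks from $(3+o(1))/d^2$ to $(2+o(1))/d^2$.
For $5\leq d\leq 11$ it only removes the logarithm.

This falls short of a solution to the problem: we do not decide whether $1-1/d$ is the true exponent.
In Proposition~\ref{prop:limit} we show that no other choice of the forbidden pattern improves our argument.

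\paragraph{The counting problem.}
The lower bounds in \cite{bes,amy} come from showing that matrices of small VC dimension outnumber matrices of small sign rank.
So does ours, and the count is the following.

\begin{theorem}\label{thm:count}
Let $d\geq 5$. The number of $N\times N$ sign matrices of VC dimension at most $d$ is
\[
  \exp\bigl(\Omega_d(N^{2-1/\alpha_d}\log N)\bigr).
\]
\end{theorem}

\paragraph{The proof in brief.}
The argument is an elementary refinement of the one in \cite{amy}, which uses the deletion method \cite{erdos_spencer}.
Take a sparse random matrix and destroy every copy of a pattern that any shattered set of $d+1$ columns must contain.
We make two changes.

First, the pattern in \cite{amy} consists of the rows with at most two minus signs. For large $d$, a row with three
minus signs is also unlikely to appear at the relevant density. There are about $d^3/6$ such rows, and
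adding them to the pattern is what gains a power of~$N$.

Second, instead of fixing one pattern-free graph and counting its subgraphs, we count the outcomes of the random construction itself.
Each edge then carries $\Omega(\log N)$ bits rather than one, and this cancels the logarithm in \eqref{eq:amy}.

\paragraph{Plan of the paper.}
Section~\ref{sec:tools} contains the two counting tools, and Section~\ref{sec:pattern} studies the forbidden patterns.
Theorems~\ref{thm:count} and~\ref{thm:rank} are deduced in Section~\ref{sec:proofs}.

\section{Counting tools}\label{sec:tools}
We identify an $N\times N$ sign matrix with the bipartite graph between its rows and its columns whose edges are the $+1$ entries.
Every bipartite graph below has a designated row side and column side. A \emph{copy} of $F$ in $M$ is an injective,
edge-preserving map that sends rows to rows and columns to columns; it need not be induced. If there is no copy, then $M$ is \emph{$F$-free}.
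For a graph $F$ with $v\geq3$ vertices and $\ell$ edges, let
\[
  \rho(F)\eqdef\frac{\ell-1}{v-2}.
\]

\paragraph{Matrices of small sign rank.}
The use of sign patterns of polynomials to count these matrices is due to Alon, Frankl and R\"odl \cite{afr}.
We need the following bound.

\begin{lemma}[Warren \cite{warren}]\label{lem:warren}
Let $P_1,\dotsc,P_m$ be real polynomials of degree at most $D$ in $n\leq m$ variables. As $x$ ranges over the
points of $\mathbb{R}^n$ at which no $P_i$ vanishes, the vector of signs of $P_1(x),\dotsc,P_m(x)$ takes at most $(4eDm/n)^n$ values.
\end{lemma}

\begin{lemma}\label{lem:few}
For $1\leq k\leq N/2$, at most $(4eN/k)^{2kN}$ sign matrices of size $N\times N$ have sign rank at most $k$.
\end{lemma}
\begin{proof}
A real matrix of rank at most $k$ equals $XY^{T}$ for some $N\times k$ matrices $X$ and $Y$. Its entries are
$N^2$ quadratic polynomials in $2kN\leq N^2$ variables, so Lemma~\ref{lem:warren} applies.
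\end{proof}

\paragraph{Matrices without a given subgraph.}
The next lemma is a counting form of the usual deletion argument.

\begin{lemma}\label{lem:many}
Let $F$ be a bipartite graph with $\rho\eqdef\rho(F)>1$. Let $N$ be sufficiently large in terms of $F$, and set
$m\eqdef\lfloor\frac18N^{2-1/\rho}\rfloor$. Then at least $(N^2/m)^{m/2}$ sign matrices of size $N\times N$ are $F$-free.
\end{lemma}
\begin{proof}
Suppose that $F$ has $v$ vertices and $\ell$ edges. Since $\rho>1$, we have $\ell\geq v\geq 3$.
Put $p\eqdef m/N^2$, so that $p\leq\frac18N^{-1/\rho}$. Choose $G$ uniformly among the $\binom{N^2}{m}$ graphs with $m$ edges.
Any given $\ell$ entries are all edges of $G$ with probability at most $p^{\ell}$. Hence the expected number of copies of $F$ in $G$ is at most
\[
  N^vp^{\ell}=m\cdot N^{v-2}p^{\ell-1}\leq m\cdot 8^{-(\ell-1)}\leq m/64.
\]
By Markov's inequality, at least half of the graphs $G$ contain at most $m/4$ copies of $F$. For each such $G$, delete one edge from
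every copy, and call the resulting $F$-free graph $G'$.

The graph $G$ is recovered from $G'$ by adding at most $m/4$ edges. So, a given $G'$ arises from at most
\[
  \sum_{i\leq m/4}\binom{N^2}{i}\leq(4e/p)^{m/4}
\]
graphs $G$. As $\binom{N^2}{m}\geq p^{-m}$, the number of distinct graphs $G'$ is at least
\[
  \tfrac12\,p^{-m}(4e/p)^{-m/4}=\tfrac12\,p^{-m/2}\,(4ep)^{-m/4}.
\]
Since $p\to0$ and $m\to\infty$ as $N\to\infty$, this exceeds $p^{-m/2}$ for large $N$.
\end{proof}

\section{The forbidden patterns}\label{sec:pattern}
Let $U$ be the bipartite graph whose columns are $1,\dotsc,d+1$, whose rows are the subsets of $\{1,\dotsc,d+1\}$,
and in which a row is joined to its elements. Let $F_j$ be the subgraph of $U$ spanned by all the columns and by the rows of size
at least $d+1-j$.

\begin{lemma}\label{lem:vc}
If $F$ is a subgraph of $U$, then every $F$-free matrix has VC dimension at most $d$.
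\end{lemma}
\begin{proof}
Suppose that some $d+1$ columns are shattered, and pick one row for each sign pattern on them. These rows are distinct, and together
with the $d+1$ columns they form a copy of $U$.
\end{proof}

\begin{lemma}\label{lem:ratio}
Let $d\geq5$. Then $\rho(F_2)=A_d$ and $\rho(F_3)=B_d$. Moreover,
\begin{alignat*}{2}
  d-2&<B_d<A_d<d-1&\qquad&\text{if }5\leq d\leq11,\\
  d-3&<A_d<B_d<d-2&&\text{if }d\geq12.
\end{alignat*}
\end{lemma}
\begin{proof}
The graph $F_j$ has $v_j\eqdef d+1+\sum_{i\leq j}\binom{d+1}{i}$ vertices. Every column has degree $\sum_{i\leq j}\binom di$,
so $F_j$ has $\ell_j\eqdef(d+1)\sum_{i\leq j}\binom di$ edges. Expanding gives
\begin{align*}
  v_2-2&=\tfrac12(d^2+5d+2),&\ell_2-1&=\tfrac12(d^3+2d^2+3d),\\
  v_3-2&=\tfrac16(d^3+3d^2+14d+6),&\ell_3-1&=\tfrac16(d^4+d^3+5d^2+11d),
\end{align*}
which proves the first assertion.

The graph $F_3$ is obtained from $F_2$ by adding rows of degree $d-2$. Therefore $B_d$ is a weighted average, with positive weights, of
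$A_d$ and $d-2$. It remains to locate
\[
  A_d=d-3+\frac{16d+6}{d^2+5d+2}.
\]
The last fraction is positive, and it is less than $2$ for $d\geq5$. It is less than $1$ if $d^2-11d-4>0$, which is the case for $d\geq12$,
and it is greater than $1$ for $5\leq d\leq 11$.
\end{proof}

The following is not needed for the theorems. It says that $F_2$ and $F_3$ are the best patterns to use in Lemma~\ref{lem:many}.

\begin{proposition}\label{prop:limit}
Let $d\geq5$. Every subgraph $F$ of $U$ with at least three vertices satisfies $\rho(F)\leq\alpha_d$.
\end{proposition}
\begin{proof}
Write $\alpha=\alpha_d$, and note that $\alpha>3$. Suppose that $F$ has $c$ columns, $r$ rows and $\ell$ edges. If $c\leq1$, then $F$ is a forest and $\rho(F)\leq1$.
So, assume that $2\leq c\leq d+1$. We must show that $\ell-\alpha(r+c)\leq1-2\alpha$.

Let $\varphi(x)\eqdef\max(x-\alpha,0)$, and let $X_c$ be the number of heads in $c$ tosses of a fair coin.
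Each subset of the $c$ columns is the trace of exactly $2^{d+1-c}$ rows of $U$. A row with $i$ neighbors among these columns contributes at most
$\varphi(i)$ to $\ell-\alpha r$. Thus
\[
  \ell-\alpha(r+c)\leq\Phi(c)\eqdef2^{d+1}\,\E[\varphi(X_c)]-\alpha c.
\]
Because $\varphi$ is convex,
\[
  \Phi(c+2)-2\Phi(c+1)+\Phi(c)=2^{d-1}\,\E[\varphi(X_c+2)-2\varphi(X_c+1)+\varphi(X_c)]\geq0.
\]
So it suffices to bound $\Phi$ at $c=2$ and at $c=d+1$. We have $\Phi(2)=-2\alpha$.
By Lemma~\ref{lem:ratio}, the rows of $U$ of size greater than $\alpha$ are exactly the rows of $F_j$, where $j=2$ if $d\leq11$
and $j=3$ if $d\geq12$. In either case $\rho(F_j)=\alpha$, and so $\Phi(d+1)=\ell_j-\alpha v_j=1-2\alpha$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}
Fix $d\geq5$. Let $F$ be whichever of $F_2$ and $F_3$ satisfies $\rho(F)=\alpha_d$. Assume that $N$ is large in terms of $d$, and put
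\[
  m\eqdef\lfloor\tfrac18N^{2-1/\alpha_d}\rfloor,\qquad p\eqdef m/N^2.
\]

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By Lemmas~\ref{lem:many} and~\ref{lem:vc}, at least $p^{-m/2}$ matrices have VC dimension at most $d$.
Since $1/p\geq N^{1/\alpha_d}$, this number is at least $\exp\bigl(\frac{m}{2\alpha_d}\log N\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $k\eqdef\lfloor pN/8\rfloor$. As $pN\to\infty$, we have $1\leq pN/16\leq k\leq N/2$ for large $N$. Also, $2kN\leq m/4$.
By Lemma~\ref{lem:few}, the number of matrices of sign rank at most $k$ is at most
\[
  (4eN/k)^{2kN}\leq(64e/p)^{m/4}<p^{-m/2},
\]
where the last inequality holds once $p<1/(64e)$. We saw above that at least $p^{-m/2}$ matrices have VC dimension at most $d$.
One of them therefore has sign rank greater than $k$, and $k=\Omega(N^{1-1/\alpha_d})$.
\end{proof}

\end{document}
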